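\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}{Setting}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title{Sharp Coverage Guarantees for Conformal Prediction Under Random Walk Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider degree-weighted split conformal prediction for a uniformly chosen node of a network, when the data come from $m$ steps of a random walk. For every connected non-bipartite graph, every starting node and every trained score, we show that the coverage error is $O(B\tm/m)$, where $\tm$ is the mixing time and $B$ is the ratio of the average to the minimum degree. For a stationary walk the error is also $O(\log N/N)$, where $N=m/(B\tau)$ and $\tau$ is the relaxation time. Both rates, including the logarithm, are attained at every nominal level. For the sparse graphon model with a uniform starting node, we show that the coverage conditional on the data converges to the nominal level for all scores if and only if the graphon is connected and both the average degree and $m$ diverge, however slowly. This removes the boundedness, logarithmic growth, score consistency and score density hypotheses from a theorem of Lunde.
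\end{abstract}

\section{Introduction}
Many networks can only be explored by following edges. Web crawls and referral surveys produce a sample that is dependent and that favors nodes of high degree, while predictions are wanted for the whole population. Conformal prediction \cite{vovk} attaches a prediction set to any fitted model, and it remains valid for jointly exchangeable network data \cite{llz}. A node reached by a random walk, however, is not exchangeable with a typical node.

Lunde \cite{lunde} studied conformal prediction under such sampling schemes. For test points inside an ego network or a snowball wave, his guarantees are exact; see \cite{dyadic} for related results on dyadic data. For a test point from the population, Theorem 4.1 of \cite{lunde} shows that weighting the nodes of a random walk by inverse degree gives coverage $1-\alpha+o(1)$. That theorem concerns a sparse graphon model on $n$ nodes. It assumes that the graphon is bounded above and below, that the average degree is $\omega(\log^{3/2}n)$, that the walk has length $m=\omega(\log n)$, and that the fitted score converges to a limit with a bounded density. It gives no rate, and the weights involve the numbers of nodes and edges.

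Rates are known for unweighted conformal prediction with time series. Oliveira et al.\ \cite{oliveira} and Zheng and Proutiere \cite{zheng} obtain errors of order $\sqrt{\tm/m}$, up to logarithms. By thinning the sample, the latter authors also obtain undercoverage $O(\tm/(m\log m))$ with overcoverage $O(\tm\log m/m)$. Zhai, Cheng and Wu \cite{zhai} give bounds under functional dependence. The closest result to ours is due to Barber and Pananjady \cite{bp}, who bound the loss of coverage for a stationary $\beta$-mixing sequence by $\min_\ell\{\ell/(m+1)+2\beta(\ell)\}$. In terms of the mixing time of a Markov chain, this is of order $(\tm/m)\log(m/\tm)$. Their bound is tight over all $\beta$-mixing sequences, which leaves open the correct rate for random walks.

We determine that rate, allowing degree weights and using no model for the graph or the data. In the notation of the abstract, the coverage error is at most
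\begin{align*}
\frac{154\,B\,\tm}{m}\ \ \text{from any starting node},\qquad
\frac{16\log N+25}{N}\ \ \text{in stationarity}.
\end{align*}
The first bound has no logarithm. The second involves the size of the network only through $B$ and $\tau$, whereas $\tm$ can be as large as $\tau\log n$. One family of regular graphs attains both, so the logarithm in the second bound is necessary.

We then return to the graphon model. For graphons bounded above and below, a walk of length $\omega(\log n/\log(n\rho_n))$ suffices from any starting node, down to average degree $n\rho_n$ of order $\log n$. For general graphons and a uniform starting node, we give necessary and sufficient conditions for asymptotic validity. In that regime the graph may be disconnected, may have heavy-tailed degrees, and need not have a spectral gap.

Section \ref{sec:setup} defines the procedure. Section \ref{sec:finite} contains the finite-sample results and Section \ref{sec:graphon} the graphon results. Section \ref{sec:discussion} lists what remains open. Proofs are in the Appendix.

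\section{Problem Setup and Notation}
\label{sec:setup}
\subsection{Random Walk Sampling}
Let $G$ be a simple undirected graph on $[n]$ with adjacency matrix $A$, degrees $D_v$ and average degree $\bar D$. Node $v$ carries a response $Y_v$ and covariates $X_v$. The simple random walk $(Z_t)$ has transition matrix $P(v,u)=A_{vu}/D_v$ and stationary law $\pi_v=D_v/(n\bar D)$. Its steps use randomness independent of everything else. We write $\mu$ for the uniform law on $[n]$.

When $G$ is connected and non-bipartite, let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n>-1$ be the eigenvalues of $P$, and put
\begin{align*}
B=\frac{\bar D}{\min_v D_v},\qquad
\tau=\frac{1}{1-\max_{k\ge2}|\lambda_k|},\qquad
\tm=\min\Big\{t:\max_v\|P^t(v,\cdot)-\pi\|_{TV}\le\tfrac14\Big\}.
\end{align*}
We call $N=m/(B\tau)$ the effective sample size.

\subsection{Weighted Split Conformal Prediction}
As in \cite{lunde}, a single walk is cut in two. The nodes $Z_{-m},\dots,Z_0$ are used for training and $Z_1,\dots,Z_m$ for calibration. Training produces a non-conformity score $s(y,v)$, such as the absolute residual of $y$ from a fitted value at $X_v$. Unless we say otherwise, $s$ may depend in any way on the graph, the data and the walk up to time $0$. In particular, it may use network covariates. With $S_v=s(Y_v,v)$, define
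\begin{align}
\label{eq:set}
\hat q=\min\Big\{t:\sum_{i=1}^m\frac{\one(S_{Z_i}\le t)}{D_{Z_i}}\ge(1-\alpha)\sum_{i=1}^m\frac1{D_{Z_i}}\Big\},\qquad
\widehat C(v)=\{y:s(y,v)\le\hat q\}.
\end{align}
This is the procedure of \cite{lunde} with the weights normalized by their sum, as in \cite{tibshirani,volz}. It requires only the degrees of the visited nodes. A walk started at an isolated node stays there, and $\hat q$ is then the score of that node.

The test node $J$ is uniform on $[n]$ and independent of everything else. Let $F(t)=\mu\{v:S_v\le t\}$. Given the graph, the data, the score and the walk, the event $Y_J\in\widehat C(J)$ has probability $F(\hat q)$.

\begin{definition}[Coverage Error]
For a fixed graph, fixed scores $S_1,\dots,S_n$ and $Z_0\sim\nu$, let $\err(\nu)$ be the smallest $e\ge0$ such that
\begin{align*}
\EE F(\hat q)\ge1-\alpha-e\qquad\text{and}\qquad\EE F(\hat q-)\le1-\alpha+e.
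\end{align*}
\end{definition}
Thus $\PP(Y_J\in\widehat C(J))\ge1-\alpha-\err(\nu)$. If the scores are distinct, this probability is also at most $1-\alpha+\err(\nu)+1/n$.

\subsection{Sparse Graphon Model}
Section \ref{sec:graphon} uses the following model, which is Setting 1 of \cite{lunde}.

\begin{setting}[Sparse Graphon Regression]
\label{setting}
The triples $(Y_v,X_v,\xi_v)$ are i.i.d., with $\xi_v$ uniform on $[0,1]$. Given these, each pair $u\ne v$ is joined independently with probability $p_{uv}=\rho_nw(\xi_u,\xi_v)\wedge1$. Here $\rho_n\in(0,1]$, and $w\ge0$ is symmetric with $\iint w=1$.
\end{setting}
We call $w$ \emph{connected} if $\iint_{E\times E^c}w>0$ for every $E\subset[0,1]$ of measure strictly between $0$ and $1$. We call a score \emph{conventional} if it has the form $s(y,X_v;\mathcal D_1)$, where $\mathcal D_1$ lists the responses, covariates and degrees along the training segment, together with any independent randomness. This includes all scores considered for random walks in \cite{lunde}.

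\section{Finite-Sample Coverage on Arbitrary Graphs}
\label{sec:finite}
\subsection{Upper Bounds}

\begin{theorem}[Coverage Under Random Walk Sampling]
\label{thm:upper}
Let $G$ be connected and non-bipartite. For all scores, all $\alpha\in(0,1)$, all $m\ge1$ and every initial law $\nu$:
\begin{itemize}
\item[(a)] $\err(\nu)\le154\,B\,\tm/m$.
\item[(b)] If $N\ge1$, then $\displaystyle\err(\nu)\le\frac{16\log N+25}{N}+\|\nu-\pi\|_{TV}$.
\end{itemize}
\end{theorem}

Part (a) may be applied conditionally on the graph, the data and the training segment. It therefore covers any trained score, with no gap between training and calibration. If an upper bound $K$ on $B\tm$ is known and $154K<\alpha m$, then running \eqref{eq:set} at level $\alpha-154K/m$ gives coverage at least $1-\alpha$. In part (b), the last term vanishes for a stationary walk and a separately trained score. It is at most $ne^{-b/\tau}$ if $b$ steps are discarded after training.

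Both proofs start from the observation that the calibration nodes below $\hat q$ carry almost exactly a fraction $1-\alpha$ of the weight. It then remains to compare each calibration node with an independent test node. Like Barber and Pananjady \cite{bp}, we use the stability of a quantile under deletion of a block of observations. For (a), the block ends at regeneration times, and a smoothing argument shows that only its expected length matters. For (b), the block is too short for the walk to mix in total variation. The rest of the sample enters only through the sum of two real random variables, however, so mixing in Kolmogorov distance is enough.

\begin{remark}
\label{rem:general}
The proofs apply to every finite, irreducible, aperiodic, reversible chain and every target law $\mu$, with weights $\mu_v/\pi_v\le B$. This includes lazy and Metropolis--Hastings walks. For a stationary chain with equal weights, (a) also holds when the test node is $Z_{m+1}$, which is the setting of \cite{bp}.
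\end{remark}

\subsection{A Matching Lower Bound}

\begin{theorem}[Sharpness of Both Rates]
\label{thm:lower}
For every $\alpha\in(0,1)$ there is $c>0$ with the following property. For all integers $\kappa\ge4$ and $m\ge\kappa/c$, there are a connected non-bipartite regular graph and distinct scores such that $c\kappa\le\tau\le\kappa/c$, $\tm\le c^{-1}\tau\log N$, and the stationary walk satisfies
\begin{align*}
\PP(Y_J\in\widehat C(J))\le1-\alpha-c\,\frac{\log N}{N}\le1-\alpha-c^2\,\frac{\tm}{m}.
\end{align*}
\end{theorem}

In the example, the nodes with scores near the target quantile lie deep inside a region of high scores. Each visit to them comes with about $\tau\log N$ visits to that region, and this association biases the empirical quantile.

The factor $B$ cannot be dropped either. Attach $\ell$ leaves to each node of a $k$-clique, where $1\ll\ell\ll k$, and give the leaves the highest scores. Then $\tm\le2$ and $B\sim k/\ell$. With high probability, a walk of $o(B)$ steps from the clique sees no leaf, so its coverage tends to zero.

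\section{Asymptotic Validity for Sparse Graphons}
\label{sec:graphon}
\subsection{Bounded Graphons and Arbitrary Starting Nodes}

\begin{theorem}[Rate for Bounded Graphons]
\label{thm:bounded}
In Setting \ref{setting}, suppose that $0<c\le w\le C$ and $cn\rho_n\ge(1+\epsilon)\log n$ for some $\epsilon>0$. There is $K=K(c,C,\epsilon)$ such that, with probability tending to one, $G$ is connected and non-bipartite, $B\le K$, $\tau\le K$, and
\begin{align*}
\frac{\log n}{K\log(n\rho_n)}\le\tm\le\frac{K\log n}{\log(n\rho_n)}.
\end{align*}
On this event, $\err(\nu)\le154K^2\log n/\{m\log(n\rho_n)\}$ for all scores and all $\nu$.
\end{theorem}

Hence $m=\omega(\log n/\log(n\rho_n))$ suffices, even if the starting node is chosen adversarially. When $n\rho_n$ grows like a power of $n$, the error is $O(1/m)$, as for i.i.d.\ data. For $w\equiv1$, the condition on $\rho_n$ reaches the connectivity threshold. The order of the walk length cannot be reduced for general scores. Indeed, if $m=o(\log n/\log(n\rho_n))$, then only $n^{o(1)}$ nodes lie within distance $m$ of $Z_0$, and using the distance to $Z_0$ as the score gives vanishing coverage.

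\subsection{Necessary and Sufficient Conditions}
For conventional scores and a uniform starting node, no growth rates and no bounds on $w$ are needed.

\begin{theorem}[Characterization of Asymptotic Validity]
\label{thm:iff}
In Setting \ref{setting}, fix $w$, $\alpha\in(0,1)$ and sequences $\rho_n$ and $m=m_n$. Let $Z_{-m}$ be uniform on $[n]$ and independent of the graph and the data. The following are equivalent.
\begin{itemize}
\item[(i)] The graphon $w$ is connected, $n\rho_n\to\infty$ and $m\to\infty$.
\item[(ii)] For every conditional law of $(Y,X)$ given $\xi$ and every sequence of conventional scores,
\begin{align*}
F(\hat q)\ge1-\alpha-o_P(1)\qquad\text{and}\qquad F(\hat q-)\le1-\alpha+o_P(1).
\end{align*}
\end{itemize}
In particular, (i) implies $\PP(Y_J\in\widehat C(J))\ge1-\alpha-o(1)$. If the scores are almost surely distinct, this probability converges to $1-\alpha$.
\end{theorem}

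By symmetry, the same holds for a walk started at a fixed label. An adversarial start cannot be allowed, since $G$ may have isolated nodes.

Theorem \ref{thm:upper} does not apply here. We show instead that $G$ contains an expander carrying almost all of the stationary mass. The main difficulty is that the score is an arbitrary function of the training segment, which ends where the calibration segment begins. If $m$ is at least of order $n$, the walk has time to spread over the expander. If $m=o(n)$, almost every step reaches a new node, whose unexplored edges have had no influence on the score.

\begin{remark}[New Observations]
The test point in \cite{lunde} may be either a random node or a new independent draw $(Y',X')$. For conventional scores, the asymptotic conclusions of this section extend to a new draw whenever $m\log n=o(n)$. There are at most $n^{2m+2}$ possible lists of training labels and degrees. For each list, the scores of the unlisted nodes are i.i.d.\ given the listed observations and the auxiliary randomness. The Dvoretzky--Kiefer--Wolfowitz inequality and a union bound show that $F$ is uniformly within $O_P(\sqrt{m\log n/n})$ of the conditional distribution function of $s(Y',X';\mathcal D_1)$. Some restriction on $m$ is needed without a consistency assumption, because a long walk lets the score memorize the population.
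\end{remark}

\section{Discussion}
\label{sec:discussion}
Several questions remain. Our constants are not optimized. Theorem \ref{thm:lower} shows that the bounds are sharp as functions of $B\tm/m$ and of $N$, but it uses regular graphs, and we have not proved sharpness for each value of $B$ separately. The necessity in Theorem \ref{thm:iff} concerns the conditional coverage of the procedure \eqref{eq:set}. It does not rule out a different weighting that works at bounded average degree. Finally, the corrected level after Theorem \ref{thm:upper} requires a bound on $B\tm$, which a short walk does not reveal.

\appendix
\section{Proofs for Section \ref{sec:finite}}
\subsection{A Counting Identity}
Put $p=1-\alpha$, $r(v)=\mu_v/\pi_v=\bar D/D_v\le B$, $r_i=r(Z_i)$ and $W=\sum_{i=1}^mr_i$. Let $\zeta_i$ be independent uniform variables, and set
\begin{align*}
U_i=F(S_{Z_i}-)+\zeta_i\{F(S_{Z_i})-F(S_{Z_i}-)\}.
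\end{align*}
If $Z_i\sim\pi$, then for every bounded measurable $\phi$,
\begin{align}
\label{eq:pit}
\EE[r_i\phi(U_i)]=\int_0^1\phi(u)\,du.
\end{align}
Define
\begin{align*}
\Sigma(u)=\sum_{i=1}^mr_i\{\one(U_i\le u)-p\},\qquad
\hat u=\min\{u:\Sigma(u)\ge0\}=\int_0^1\one(\Sigma(u)<0)\,du.
\end{align*}
The $U_i$ are almost surely distinct and their order refines that of the scores. Hence $F(\hat q-)\le\hat u\le F(\hat q)$, and $\err(\nu)\le|\EE\hat u-p|$. Our bounds on $|\EE\hat u-p|$ use only that $U_i$ is a fixed function of $(Z_i,\zeta_i)$ satisfying \eqref{eq:pit}, and they also hold for $p=1$.

For the stationary walk and $x\in\mathbb R$, let
\begin{gather*}
H(x)=\int_0^1\PP(\Sigma(u)<x)\,du,\qquad
\Lambda(x)=\frac1m\sum_{i=1}^m\EE[r_i\one(\Sigma(U_i)<x)],\\
\Phi(x)=\frac1m\EE\min\{W,(pW+x)_+\}.
\end{gather*}
Then $H(0)=\EE\hat u$. The function $\Phi$ is $1/m$-Lipschitz, and $\Phi(0)=p$ because $\EE W=m$. Sort the weights by $U_i$. The sum $\sum_ir_i\one(\Sigma(U_i)<x)$ is the largest cumulative weight below $pW+x$, or zero if there is none. Since each weight is at most $B$,
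\begin{align}
\label{eq:count}
\Phi(x)-B/m\le\Lambda(x)\le\Phi(x).
\end{align}

\subsection{Proof of Theorem \ref{thm:upper}(a)}
\textit{Step 1: regeneration.} For $t=\tm$, reversibility and the Cauchy--Schwarz inequality give the standard bound (see \cite{lp})
\begin{align*}
\frac{P^{2t}(x,y)}{\pi_y}=\sum_z\frac{P^t(x,z)P^t(y,z)}{\pi_z}\ge\Big(\sum_zP^t(x,z)\wedge P^t(y,z)\Big)^2\ge\frac14.
\end{align*}
We use the splitting construction of \cite{an,nummelin}. Every $2t$ steps, toss a coin with success probability $1/4$. Draw the position $2t$ steps later from $\pi$ on success and from the residual kernel otherwise, and fill in the intermediate steps from their conditional law. The first success gives a time $T\ge1$, independent of $Z_0$ and with $\EE T=8\tm$, such that $(Z_{T+j})_{j\ge0}$ is a stationary walk independent of $(Z_0,T)$.

Extend the stationary walk to all integer times and fix $i\in[m]$. Given $Z_i$, the past and the future are independent walks from $Z_i$. Regenerate them at times $i-T_-$ and $i+T_+$. Let $\Sigma^{(i)}(u)$ be the sum of $r_j\{\one(U_j\le u)-p\}$ over the $i-1$ times ending at $i-T_-$ and the $m-i$ times starting at $i+T_+$. Each summand lies in $[-pB,(1-p)B]$, so shifting a window by one step changes its sum by at most $B$. Hence
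\begin{align*}
\sup_u|\Sigma(u)-\Sigma^{(i)}(u)|\le\Delta:=B(T_-+T_+),\qquad\EE\Delta=16B\tm.
\end{align*}
Moreover $\Sigma^{(i)}$, $\Delta$ and $(Z_i,\zeta_i)$ are mutually independent, and the law of $\Delta$ does not depend on $i$. Put $\bar H(x)=m^{-1}\sum_i\int_0^1\PP(\Sigma^{(i)}(u)<x)\,du$. By \eqref{eq:pit},
\begin{align}
\label{eq:sandwich}
\EE\bar H(x-\Delta)\le\Lambda(x)\le\EE\bar H(x+\Delta),\qquad
\EE\bar H(x-\Delta)\le H(x)\le\EE\bar H(x+\Delta).
\end{align}

\textit{Step 2: smoothing.} The argument resembles the proof of Esseen's smoothing inequality. Let $e=\bar H-\Phi$ and $M=\sup|e|\le1$. By \eqref{eq:count} and \eqref{eq:sandwich}, for all $x$,
\begin{align}
\label{eq:conv}
\EE e(x-\Delta)\le\EE\Delta/m,\qquad\EE e(x+\Delta)\ge-(\EE\Delta+B)/m.
\end{align}
Since $\bar H$ is nondecreasing, $e(y)\ge e(x)-(y-x)/m$ for $y\ge x$. Let $h=4\EE\Delta$, so that $\theta=\PP(\Delta\le h)\ge3/4$. The first inequality in \eqref{eq:conv}, at the point $x+h$, gives
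\begin{align*}
\theta\{e(x)-h/m\}-(1-\theta)M\le\EE\Delta/m.
\end{align*}
The second, at $x-h$, gives $\theta\{e(x)+h/m\}+(1-\theta)M\ge-(\EE\Delta+B)/m$. Therefore
\begin{align*}
M\le\frac hm+\frac{4(\EE\Delta+B)}{3m}+\frac M3,\qquad\text{that is,}\qquad M\le\frac{8\EE\Delta+2B}{m}.
\end{align*}
By \eqref{eq:sandwich} again,
\begin{align}
\label{eq:H}
|H(x)-p|\le M+\frac{\EE\Delta+|x|}{m}\le\frac{146B\tm+|x|}{m}.
\end{align}

\textit{Step 3: arbitrary start.} Let $Z_0\sim\nu$ and regenerate once. Then $\Sigma$ is within $BT$ of the corresponding sum over times $T,\dots,T+m-1$, which is stationary and independent of $T$. So $\EE H(-BT)\le\EE\hat u\le\EE H(BT)$, and \eqref{eq:H} gives $|\EE\hat u-p|\le154B\tm/m$.

For the last claim of Remark \ref{rem:general}, regenerate backwards from $Z_{m+1}$. This places $\PP(U_{m+1}<\hat u)=\PP(\Sigma(U_{m+1})<0)$ between $\EE H(-T)$ and $\EE H(T)$. \qed

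\subsection{Proof of Theorem \ref{thm:upper}(b)}
Since $0\le\hat u\le1$, it suffices to take $\nu=\pi$. Norms are in $L^2(\pi)$. Put $\lambda=e^{-1/\tau}$ and $\ell=\lceil\frac34\tau\log(32BN^3)\rceil$. Then
\begin{align}
\label{eq:ell}
4\sqrt{2BN}\,\lambda^{2\ell/3}\le1/N,\qquad4\ell/\tau\le3\log B+9\log N+15.
\end{align}
Fix $i\in[m]$. Let $L(u)$ and $R(u)$ be the parts of $\Sigma(u)$ with indices $j\le i-\ell$ and $j\ge i+\ell$, respectively.

\begin{lemma}
\label{lem:decouple}
For every $x$,
\begin{align*}
\Big|\EE\big[r_i\one(L(U_i)+R(U_i)<x)\big]-\int_0^1\PP(L(u)+R(u)<x)\,du\Big|\le\frac2N.
\end{align*}
\end{lemma}
\begin{proof}
Let $E$ be an event determined by $(Z_j,\zeta_j)_{j\ge i+\ell}$. Then $\PP(E\mid Z_i=\cdot)=P^\ell f$ for some $0\le f\le1$, so
\begin{align*}
\|\PP(E\mid Z_i=\cdot)-\PP(E)\|\le\lambda^\ell/2.
\end{align*}
Fix $u$. Let $\delta_R(z)$ be the Kolmogorov distance between the law of $R(u)$ given $Z_i=z$ and its unconditional law. Let $k=\lceil\lambda^{-2\ell/3}\rceil$, and let $y_1,\dots,y_{k-1}$ be the unconditional quantiles at levels $1/k,\dots,(k-1)/k$. By monotonicity, $\delta_R(z)$ is at most $1/k$ plus the largest deviation over the events $\{R(u)\le y_j\}$ and $\{R(u)<y_j\}$. Bounding the squared maximum by the sum of squares gives
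\begin{align*}
\|\delta_R\|\le1/k+\sqrt{k/2}\,\lambda^\ell\le2\lambda^{2\ell/3}.
\end{align*}
The same holds for the analogous distance $\delta_L$.

Let $\phi_u(z)=\PP(L(u)+R(u)<x\mid Z_i=z)$. Given $Z_i$, the two summands are independent. Replacing their conditional laws by their unconditional laws, one at a time, shows that $\phi_u(z)$ is within $\delta_L(z)+\delta_R(z)$ of a number not depending on $z$. Thus $\|\phi_u-\pi(\phi_u)\|\le4\lambda^{2\ell/3}$.

The two terms in the lemma are $\EE[r_i\phi_{U_i}(Z_i)]$ and $\int_0^1\pi(\phi_u)\,du$. Cut $[0,1]$ into $K=\lceil N\rceil\le2N$ equal intervals. For each interval $I$, the variable $r_i\one(U_i\in I)$ has mean $1/K$ and second moment at most $B/K$, by \eqref{eq:pit}. So for each fixed $u$,
\begin{align*}
\big|\EE[r_i\one(U_i\in I)\phi_u(Z_i)]-\pi(\phi_u)/K\big|\le4\sqrt{B/K}\,\lambda^{2\ell/3}.
\end{align*}
As $\phi_u(z)$ is nonincreasing in $u$, we may bound $\phi_{U_i}$ above and below using the endpoints of $I$. Both resulting Riemann sums are within $1/K$ of $\int_0^1\pi(\phi_u)\,du$. The total error is at most $1/K+4\sqrt{BK}\lambda^{2\ell/3}$, which is at most $2/N$ by \eqref{eq:ell}.
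\end{proof}

Let $W_i=\sum_{j\in[m],\,|j-i|<\ell}r_j$, so that $|\Sigma-L-R|\le W_i$. For $h>0$, put
\begin{align*}
\gamma=\max_i\EE[(1+r_i)\one(W_i>h)].
\end{align*}
Delete the block around $i$, apply Lemma \ref{lem:decouple} with $x=-h$ or $x=h$, restore the block, and average over $i$. This gives
\begin{align*}
\Lambda(-2h)-2/N-\gamma\le H(0)\le\Lambda(2h)+2/N+\gamma.
\end{align*}
By \eqref{eq:count},
\begin{align}
\label{eq:b}
|H(0)-p|\le(2h+B)/m+2/N+\gamma.
\end{align}

If $B\le N$, take $h=B(2\ell-1)$. Then $\gamma=0$, and by \eqref{eq:ell} the right side of \eqref{eq:b} is at most $(12\log N+17)/N$.

If $B>N$, let $\ell_0=\max\{1,\lceil\tau\log N\rceil\}$ and $h=B(2\ell_0-1)+B\tau$. Then $(2h+B)/m\le(4\log N+6)/N$. If $W_i>h$, the indices with $\ell_0\le|j-i|<\ell$ carry weight more than $B\tau$. Since $\pi(r)=1$ and $\pi(r^2)\le B$, we have $\EE[r_ir_j]\le1+B(1-1/\tau)^{|i-j|}$. Markov's inequality and \eqref{eq:ell} give
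\begin{align*}
\gamma\le\frac{4\ell+2B\tau/N}{B\tau}\le\frac{12\log B+15}{B}+\frac2N\le\frac{12\log N+17}{N},
\end{align*}
because $(12\log x+15)/x$ decreases on $[1,\infty)$. Substituting in \eqref{eq:b} gives $(16\log N+25)/N$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Implied constants and the positive constants $c_1,c_2,c_3$ depend only on $\alpha$. Limits are taken as $m/\kappa\to\infty$, uniformly in $\kappa$. We use a consequence of the Hoeffding inequality of Le\'on and Perron \cite{leon}. For a stationary finite reversible chain with relaxation time at most $\tau$ and for $0\le f\le1$, the average of $f$ over $m$ steps differs from its mean by at least $\epsilon$ with probability at most $2e^{-m\epsilon^2/\tau}$.

\textit{Step 1: the graph.} Cubic graphs with edge expansion bounded away from zero exist in every large even order \cite{bollobas}. By Cheeger's inequality, their second adjacency eigenvalue is bounded away from $3$. Let $\Gamma$ be such a graph, on $1/\delta$ vertices, where $(m/\kappa)^{1/6}\le1/\delta\le2(m/\kappa)^{1/6}$. Let $G$ have vertex set $V(\Gamma)\times[\kappa]\times[M]$. Join two vertices when their first two coordinates are adjacent in the Cartesian product $\Gamma\,\square\,K_\kappa$. Then $G$ is regular.

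The nonzero eigenvalues of its walk are among $(\sigma+\kappa-1)/(\kappa+2)$ and $(\sigma-1)/(\kappa+2)$, where $\sigma\in[-3,3]$ runs over the adjacency spectrum of $\Gamma$. Hence $\tau\asymp\kappa$, independently of $M$, and $\delta\asymp N^{-1/6}$.

The first coordinate $x_t$ is a lazy walk on $\Gamma$ that moves with probability $3/(\kappa+2)$. From any start, its law at time $t$ is within $\delta^{-1/2}e^{-t/\tau}$ of uniform in total variation. If it has stayed put $j$ times, the second coordinate is conditionally within $3^{-j}$ of uniform. The third coordinate is drawn afresh at each step. Therefore $\tm=O(\tau\log N)$.

Suppose we specify a continuous score distribution for each vertex $x$ of $\Gamma$. Give the node $(x,y,z)$ its $(z-\frac12)/M$ quantile, perturbed by less than $1/M$ to break ties. As $M\to\infty$, the calibration and test scores converge jointly in law to scores drawn independently given the first coordinates. The limit has no ties, so the coverage converges too. It suffices to work in this limiting model.

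\textit{Step 2: scores with a rapidly falling variance.} Let $p_0=(1+p)/2$ and $I=[p_0,p_0+\delta]$. Fix $o\in V(\Gamma)$. Let $\mathcal B$ be the ball around $o$ of radius $L=\lfloor\frac12\log_2(1/\delta)\rfloor\asymp\log N$, and let $\beta=\delta|\mathcal B|\le3\sqrt\delta$. Given $x_i$, draw $U_i$ uniformly from $I$ if $x_i=o$, from $[1-\beta+\delta,1]$ if $x_i\in\mathcal B\setminus\{o\}$, and from the rest of $[0,1]$ otherwise. Then $U_i$ is uniform on $[0,1]$. Write $g_u(x)=\PP(U_i\le u\mid x_i=x)$. For $u\in I$,
\begin{align*}
g_u=\frac{u-p_0}{\delta}\one_{o}+\frac{p_0}{1-\beta}(1-\one_{\mathcal B}).
\end{align*}
Let $\hat F$ be the empirical distribution function of $U_1,\dots,U_m$, and let $v(u)=\mathrm{Var}\,\hat F(u)$. Then
\begin{align*}
m^2v(u)=mu(1-u)+\sum_{i\ne j}\mathrm{Cov}(g_u(x_i),g_u(x_j)).
\end{align*}
Put $e_k=\PP(x_k\in\mathcal B\mid x_0=o)-\beta$. Differentiate, and use $\mathrm{Cov}(\one_o(x_0),\one_o(x_k))\le\delta e^{-k/\tau}$. For $u$ in the interior of $I$,
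\begin{align*}
m^2v'(u)&=m(1-2u)+\frac2\delta\sum_{i\ne j}\mathrm{Cov}(\one_o(x_i),g_u(x_j))
\le O(m\tau)-\frac{4p_0}{1-\beta}\sum_{k=1}^{m-1}(m-k)e_k.
\end{align*}
For $k\le\kappa L/6$, the expected number of moves in $k$ steps is at most $L/2$, so $e_k\ge\frac12-\beta$. Note that $\kappa L=o(m)$. For every $k$ we have $e_k\ge-\min\{\beta,\delta^{-1/2}e^{-k/\tau}\}$. Splitting at $k=\tau\log(1/\delta)$ shows that the negative parts of the $e_k$ sum to $o(\tau)$. Consequently
\begin{align}
\label{eq:slope}
v'(u)\le-c_1\log N/N\qquad\text{in the interior of }I.
\end{align}

\textit{Step 3: bias of the order statistics.} Fix a smooth probability density $\psi_0$ with compact support in $(0,1)$. Let $\psi(u)=\delta^{-1}\psi_0((u-p_0)/\delta)$, with distribution function $\Psi$. Since $U_{(\lceil sm\rceil)}=\int_0^1\one(\hat F(u)<s)\,du$, Fubini's theorem gives
\begin{align*}
\int\psi(s)\{\EE U_{(\lceil sm\rceil)}-s\}\,ds=-\int_0^1\EE\{\Psi(\hat F(u))-\Psi(u)\}\,du.
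\end{align*}
We have $\EE\hat F(u)=u$. Also $\EE|\hat F(u)-u|^3=O(N^{-3/2})$ uniformly in $u$, by Hoeffding's inequality given $(x_i)$ and by the Le\'on--Perron inequality for $g_u$. By Taylor's theorem and integration by parts, the right side equals
\begin{align*}
-\frac12\int\psi'v+O(\delta^{-3}N^{-3/2})=\frac12\int\psi v'+O(1/N).
\end{align*}
Put $b_j=\EE U_{(j)}-j/m$ and $\psi_j=\int_{(j-1)/m}^{j/m}\psi$. Then
\begin{align}
\label{eq:bj}
\sum_{j=1}^m\psi_jb_j\le-c_2\frac{\log N}N,\qquad\max_j|b_j|=O\Big(\frac{\log N}N\Big).
\end{align}
The first bound follows from \eqref{eq:slope}. The second follows from the proof of Theorem \ref{thm:upper}(b), applied at level $j/m$.

\textit{Step 4: the prescribed level.} For $s\in I$, let $a=p/s$, and modify the score distributions as follows. Independently at each visit, the score is $U_i$ with probability $a$, and is uniform on $[1,2]$ otherwise. The population distribution function is then $au$ for $u\in[0,1]$.

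Let $k=\lceil pm\rceil$. Scan the $U_i$ in increasing order, and let $K$ be the position of the $k$th retained one, continuing with extra independent trials if necessary. Then $K$ is negative binomial, independent of the $U_i$, and $a\EE K=k$. If $K\le m$, then $\hat q=U_{(K)}$. Since $a-p$ is bounded away from zero, $\PP(K>m)=O(e^{-c_3m})$. The coverage is therefore at most
\begin{align}
\label{eq:cov}
k/m+a\,\EE[b_K\one(K\le m)]+O(e^{-c_3m}).
\end{align}
Now draw $s$ from $\psi$. Then $a=p/p_0+O(\delta)$ has density $\chi(a)=\psi(p/a)p/a^2$, which is $O(\delta^{-2})$-Lipschitz. For $k\le j\le m$, let $V_j\sim\mathrm{Beta}(k+1,j-k+1)$, so that $\EE|V_j-pm/j|=O(m^{-1/2})$. Then
\begin{align*}
\PP(K=j)=\int\chi(a)\binom{j-1}{k-1}a^k(1-a)^{j-k}\,da=\frac{k\,\EE\chi(V_j)}{j(j+1)}=\psi_j+O(\delta^{-2}m^{-3/2}).
\end{align*}
For $j<k$, both $\PP(K=j)$ and $\psi_j$ vanish. Hence $\sum_{j\le m}|\PP(K=j)-\psi_j|=O(N^{-1/6})$. By \eqref{eq:bj}, the average of \eqref{eq:cov} over $s$ is at most
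\begin{align*}
p-\{c_2p/p_0-o(1)\}\log N/N.
\end{align*}
Some fixed $s$ has coverage no larger than this. Taking $M$ large completes the proof. \qed

\section{Proofs for Section \ref{sec:graphon}}
Write $d=n\rho_n$ and $p_{vv}=0$. We abbreviate ``with probability tending to one'' to w.h.p.

\subsection{Proof of Theorem \ref{thm:bounded}}
We use Theorem 5.2 of Lei and Rinaldo \cite{lr}. If a graph has independent edges with $n\max p_{uv}\le d'$ and $d'\ge c_0\log n$, then $\|A-\EE A\|_{op}\le C(c_0)\sqrt{d'}$ with probability at least $1-1/n$.

Since $\iint w=1$, we have $c\le1$, so $p_{uv}\ge c\rho_n$ for $u\ne v$. We may therefore assume that $G$ contains an Erd\H os--R\'enyi graph with edge probability $c\rho_n$. Let $A'$ and $D'$ be its adjacency and degree matrices, and let $D$ be the degree matrix of $G$. By the Chernoff bound,
\begin{align*}
\PP\big(D'_v\le\delta(n-1)c\rho_n\big)\le\exp\{-(n-1)c\rho_n(1-\delta+\delta\log\delta)\}=o(1/n)
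\end{align*}
for small enough $\delta=\delta(\epsilon)$. Together with the upper Chernoff bound, this shows that w.h.p.\ all degrees of both graphs are of order $d$. In particular, $B=O(1)$ and $\pi_v\asymp1/n$.

The forms $f^\top(D\pm A)f=\sum_{uv\in E(G)}(f_u\pm f_v)^2$ increase when edges are added. Also $\|A'-c\rho_n\mathbf 1\mathbf 1^\top\|_{op}=O(\sqrt d)$ w.h.p. So
\begin{align*}
f^\top(D\pm A)f\ge f^\top(D'\pm A')f\ge\Big(\min_vD'_v-O(\sqrt d)\Big)\sum_vf_v^2,
\end{align*}
for all $f$ with the plus sign and for all $f\perp\mathbf 1$ with the minus sign. Since $\max_vD_v=O(d)$, the variational formulas for $1+\lambda_n$ and $1-\lambda_2$ show that both are bounded away from zero. Thus $G$ is connected and non-bipartite, and $\tau=O(1)$.

Let $\bar A=(p_{uv})$ and write $P=D^{-1}\bar A+D^{-1}(A-\bar A)$. W.h.p.\ the first matrix has entries $O(1/n)$ and the second has norm $O(d^{-1/2})$. The law $\nu_t$ of the walk at time $t$ therefore satisfies, in Euclidean norm,
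\begin{align*}
\|\nu_{t+1}\|_2\le O(n^{-1/2})+d^{-1/4}\|\nu_t\|_2
\end{align*}
for large $n$. After $\lceil2\log n/\log d\rceil$ steps, $\nu_t/\pi$ is bounded in $L^2(\pi)$. A further $O(\tau)$ steps bring the walk within $1/4$ of $\pi$.

Conversely, at time $t$ the walk from a fixed node is supported on at most $(\max_vD_v)^t$ nodes, each of stationary mass $O(1/n)$. This gives the lower bound on $\tm$. The last claim is Theorem \ref{thm:upper}(a). \qed

\subsection{Preliminaries for Theorem \ref{thm:iff}}
Assume (i). It suffices to prove (ii) along a further subsequence of any given subsequence. We may thus assume that $\rho_n\to\rho\in[0,1]$, and that either $m/n\to0$ or $m/n$ is bounded away from zero.

Let $w_\infty=w\wedge\rho^{-1}$, with $w_\infty=w$ if $\rho=0$. Put $\fD_v=\int_0^1w_\infty(\xi_v,y)\,dy$ and $d_v=\sum_up_{vu}$. The $\fD_v$ are i.i.d.\ and integrable, and they are almost surely positive because $w$ is connected. We have $w\wedge\rho_n^{-1}\to w_\infty$ in $L^1$ and $\EE|D_v-d_v|\le\sqrt d$. The $L^1$ law of large numbers, applied given $\xi_v$, therefore yields
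\begin{align}
\label{eq:deg}
\frac1n\sum_v\big(|D_v/d-\fD_v|+|d_v/d-\fD_v|\big)=o_P(1).
\end{align}
In particular, $\sum_v|\pi_v-\fD_v/(n\EE\fD_1)|=o_P(1)$. It follows that $\mu$ and $\pi$ are mutually contiguous. That is, for each $\epsilon>0$ there is $\delta>0$ such that w.h.p.\ every set of mass at most $\delta$ under one law has mass at most $\epsilon$ under the other. Hence a sequence is $o_P(1)$ when $Z_{-m}\sim\mu$ if and only if it is $o_P(1)$ when $Z_{-m}\sim\pi$. We pass between the two starts freely.

Let $e(S,S')$ count the edges between disjoint sets $S$ and $S'$, and let
\begin{align*}
\cE(f)=\langle f,(I-P)f\rangle_\pi=\frac1{n\bar D}\sum_{uv\in E(G)}(f_u-f_v)^2.
\end{align*}
The next lemma combines two known ideas. Connected kernels have no sparse balanced cuts (compare \cite{bbcr}), and deleting poorly expanding sets leaves an expander (see, for example, \cite{krivelevich}).

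\begin{lemma}
\label{lem:core}
For every $\epsilon>0$ there is $C_\epsilon$ such that w.h.p.\ some $\cG\subset[n]$ has the following properties. First, $|\cG|\ge n/2$ and $\pi(\cG^c)\le\epsilon$. Second, $D_v/d$ and $n\pi_v$ lie in $[1/C_\epsilon,C_\epsilon]$ for $v\in\cG$. Third, with $f_\cG$ the unweighted average of $f$ over $\cG$,
\begin{align}
\label{eq:poincare}
\frac1n\sum_{v\in\cG}(f_v-f_\cG)^2\le C_\epsilon\,\cE(f)\qquad\text{for all }f:[n]\to\mathbb R.
\end{align}
\end{lemma}
\begin{proof}
Choose $\delta\le1/8$ such that w.h.p.\ $\mu(S)\le2\delta$ implies $\pi(S)\le\epsilon$. Let $w_1=w\wedge1$ and
\begin{align*}
4\eta=\inf\Big\{\iint w_1(x,y)f(x)(1-f(y))\,dx\,dy:\ 0\le f\le1,\ \delta\le\textstyle\int f\le1-\delta\Big\}.
\end{align*}
The constraint set is weakly compact in $L^2$ and $w_1$ defines a compact operator, so the infimum is attained. Suppose it is zero at $f$. Then $w=0$ a.e.\ on $\{f>0\}\times\{f<1\}$. Connectedness forces $\{f>0\}$ to have full measure. Then $\int w(x,y)\,dx=0$ for a.e.\ $y$ in the non-null set $\{f<1\}$, which is impossible. So $\eta>0$.

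Order the nodes by $\xi_v$. The step function with values $w_1(\xi_u,\xi_v)$ off the diagonal converges to $w_1$ in $L^1$, in probability. This is clear for continuous kernels and follows in general by $L^1$ approximation. Since $p_{uv}\ge\rho_nw_1(\xi_u,\xi_v)$, w.h.p.\ $\sum_{u\in S,v\notin S}p_{uv}\ge2\eta nd$ for all $S$ with $\delta n\le|S|\le(1-\delta)n$. By the Chernoff bound,
\begin{align}
\label{eq:cut}
e(S,S^c)\ge\eta nd\quad\text{for all such }S,
\end{align}
except with conditional probability at most $2^ne^{-\eta nd/4}=o(1)$.

By \eqref{eq:deg}, there is $M$ such that w.h.p.\ the set $V_0=\{v:d/M\le D_v\le Md\}$ satisfies $|V_0^c|\le\delta n$ and $\sum_{v\notin V_0}D_v\le\eta nd/2$. Let $S_0\subset V_0$ be a largest set, possibly empty, with $|S_0|\le3n/4$ and $e(S_0,V_0\setminus S_0)\le\eta d|S_0|/2$. By \eqref{eq:cut}, $|S_0|<\delta n$. Then $\cG=V_0\setminus S_0$ has the first two properties.

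Let $S\subset\cG$ be nonempty with $|S|\le n/2$. Maximality of $S_0$ gives
\begin{align*}
e(S_0\cup S,\cG\setminus S)>\eta d(|S_0|+|S|)/2,
\end{align*}
and hence $e(S,\cG\setminus S)>\eta d|S|/2$. By Cheeger's inequality \cite{mohar}, a graph with edge expansion $h$ and maximum degree $\Delta$ has second smallest Laplacian eigenvalue at least $h^2/(2\Delta)$. For the graph induced on $\cG$ this is at least $\eta^2d/(8M)$. Since $\bar D=O(d)$ w.h.p., \eqref{eq:poincare} follows.
\end{proof}

Below, $O_\epsilon(\cdot)$ denotes a bound that holds on the event of Lemma \ref{lem:core}, with a constant not depending on $n$. For $T>1$, let $z=1-1/T$ and $R_T=T^{-1}\sum_{j\ge0}z^jP^j$. The function $u=R_Tf$ satisfies
\begin{align}
\label{eq:res}
f=u+(T-1)(u-Pu),\qquad\text{and hence}\qquad(T-1)\cE(u)\le\langle f,u\rangle_\pi.
\end{align}
Write $\hat\pi(f)=m^{-1}\sum_{t=1}^mf(Z_t)$.

\begin{lemma}
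\label{lem:ergodic}
For the stationary walk, $\varepsilon_n:=\sup_{0\le f\le1}\EE\big[|\hat\pi(f)-\pi(f)|\,\big|\,G\big]=o_P(1)$.
\end{lemma}
\begin{proof}
Take $T=1+m^{1/4}$ and $u=R_Tf$. Then $0\le u\le1$, $\pi(u)=\pi(f)$ and $\cE(u)\le m^{-1/4}$. The sum $\sum_{t=1}^m(u-Pu)(Z_t)$ is a martingale with increments bounded by one, plus a boundary term bounded by one. So \eqref{eq:res} gives $\EE[|\hat\pi(f-u)|\mid G]\le2m^{-1/4}$. By \eqref{eq:poincare},
\begin{align*}
\EE\big[|\hat\pi(u)-\pi(u)|\,\big|\,G\big]\le2\pi(|u-u_\cG|)\le2\epsilon+O_\epsilon(m^{-1/8}).
\end{align*}
Let $n\to\infty$ and then $\epsilon\to0$.
\end{proof}

Call a time $t$ \emph{new} if $Z_t\notin\{Z_{-m},\dots,Z_{t-1}\}$. For a non-isolated node $x$, put $u_x=R_T(\one_x/\pi_x)$. By reversibility, $u_x$ is the density of $R_T(x,\cdot)$ with respect to $\pi$. By \eqref{eq:res},
\begin{align}
\label{eq:ux}
(T-1)\cE(u_x)\le u_x(x),\qquad\frac1{T\pi_x}\le u_x(x)\le\frac1{\pi_x}.
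\end{align}

\begin{lemma}
\label{lem:new}
If $m=o(n)$, the stationary walk satisfies $\max_{1\le t\le m+1}\PP(t\text{ is not new})\to0$.
\end{lemma}
\begin{proof}
By reversibility, it suffices to bound the probability that a stationary walk returns to its starting node within $2m+1$ steps. Take $T=2m+1$ and $x\in\cG$. Let $h(y)=\EE_y[z^{\sigma_x}]$, where $\sigma_x\ge0$ is the hitting time of $x$. The strong Markov property gives $h=u_x/u_x(x)$. By \eqref{eq:ux}, $\pi(h)\le T\pi_x$ and $\cE(h)\le2\pi_x$. So $h_\cG=O_\epsilon(m/n)$, and $\sum_{y\in\cG}(h(y)-h_\cG)^2=O_\epsilon(1)$ by \eqref{eq:poincare}. Since $\sum_yP(x,y)^2=1/D_x$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{y\in\cG}P(x,y)h(y)=O_\epsilon(m/n+d^{-1/2}).
\end{align*}
Also $\PP_y(\sigma_x\le2m)\le z^{-2m}h(y)\le3h(y)$. The first two nodes of the walk lie in $\cG$ except with probability at most $2\epsilon$. The return probability is thus at most $2\epsilon+O_\epsilon(m/n+d^{-1/2})$, and $\epsilon$ is arbitrary.
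\end{proof}

For $t\ge1$, let $\mathcal H_t$ be the $\sigma$-field generated by all triples $(Y_v,X_v,\xi_v)$, the auxiliary training randomness, the path $Z_{-m},\dots,Z_t$, and the rows of $A$ indexed by $Z_{-m},\dots,Z_{t-1}$. For a conventional score, $S_1,\dots,S_n$ are $\mathcal H_1$-measurable.

\begin{lemma}
\label{lem:adaptive}
If $g=g_n:[n]\to[0,1]$ is $\mathcal H_1$-measurable, then $\hat\pi(g)-\pi(g)=o_P(1)$.
\end{lemma}
\begin{proof}
\textit{Case 1: $m/n$ is bounded away from zero.} Use the stationary start, and take $T=\epsilon m$. With the graph and $g$ held fixed, let $a_g(x)$ be the expectation of $|\hat\pi(g)-\pi(g)|$ for a walk with $Z_0=x$. We must show that $\EE a_g(Z_0)\to0$. We have $0\le a_g\le1$ and $\pi(a_g)\le\varepsilon_n$, whatever $g$ is.

Delaying the calibration window by $j$ steps changes $\hat\pi(g)$ by at most $j/m$. Taking $j$ geometric with mean $T-1$ gives $a_g(x)\le\epsilon+\pi(u_xa_g)$. For $x\in\cG$, \eqref{eq:ux} gives $\cE(u_x)=O_\epsilon(n/m)=O_\epsilon(1)$. Also $(u_x)_\cG=O_\epsilon(1)$, since $\pi(u_x)=1$. By \eqref{eq:poincare}, $\pi(u_x^2\one_\cG)=O_\epsilon(1)$. Therefore
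\begin{align*}
a_g(x)\le\epsilon+R_T(x,\cG^c)+O_\epsilon(\sqrt{\varepsilon_n})\qquad(x\in\cG).
\end{align*}
The right side does not depend on $g$. Averaging over $Z_0\sim\pi$ gives $\EE[a_g(Z_0)\mid G]\le3\epsilon+O_\epsilon(\sqrt{\varepsilon_n})$. Lemma \ref{lem:ergodic} finishes this case.

\textit{Case 2: $m=o(n)$.} Let $Q(v,u)=p_{vu}/d_v$, with a zero row if $d_v=0$. We first show that
\begin{align}
\label{eq:PQ}
\hat\pi(|Pg-Qg|)=o_P(1).
\end{align}
Draw $t$ uniformly from $[m]$, independently of everything else. Put $v=Z_t$ and $\mathcal R=\{Z_{-m},\dots,Z_t\}$. Under the stationary start, $v\sim\pi$. So \eqref{eq:deg} and contiguity give $d_v\to\infty$ and $D_v/d_v\to1$ in probability. By Lemma \ref{lem:new}, $t$ is new w.h.p. Moreover $D_v^{-1}\sum_{u\in\mathcal R}A_{vu}=o_P(1)$, since its mean is the probability that $t+1$ is not new. By contiguity, all of this also holds under the uniform start.

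Under the uniform start, the probability of the path up to time $t$, given the graph, depends only on the rows of $A$ included in $\mathcal H_t$. So when $t$ is new, the variables $(A_{vu})_{u\notin\mathcal R}$ are independent Bernoulli$(p_{vu})$ given $t$ and $\mathcal H_t$. On that event,
\begin{align*}
\Delta(g)=\frac1{d_v}\sum_{u\notin\mathcal R}(A_{vu}-p_{vu})g(u)
\end{align*}
has conditional mean zero and conditional variance at most $1/d_v$. Hence $\Delta(g)$ and $\Delta(1)$ are $o_P(1)$. It follows that
\begin{align*}
\frac1{d_v}\sum_{u\in\mathcal R}p_{vu}=1+\Delta(1)-\frac1{d_v}\sum_{u\notin\mathcal R}A_{vu}=o_P(1).
\end{align*}
The nodes of $\mathcal R$ thus contribute $o_P(1)$ to both $Pg(v)$ and $Qg(v)$, and $Pg(v)-Qg(v)=\Delta(g)+o_P(1)=o_P(1)$. As this difference is bounded, \eqref{eq:PQ} follows.

The variables $g(Z_{t+1})-Pg(Z_t)$, $t\ge0$, are bounded martingale differences given the graph, the data and $\mathcal D_1$. So
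\begin{align*}
\hat\pi(g)=\hat\pi(Pg)+o_P(1)=\hat\pi(Qg)+o_P(1).
\end{align*}
It remains to show that $\|\hat\pi Q-\pi\|_1=o_P(1)$, a statement that does not involve $g$.

Return to the stationary start. Choose constants $M_n\to\infty$ with $M_n\varepsilon_n=o_P(1)$. Given the graph and the data, apply Lemma \ref{lem:ergodic} to each function $Q(\cdot,u)\wedge(M_n/n)$, and sum over $u$. The conditional expectation of $\|\hat\pi Q-\pi Q\|_1$ is then at most
\begin{align*}
M_n\varepsilon_n+2\sum_v\pi_v\sum_u\big(Q(v,u)-M_n/n\big)_+.
\end{align*}
The inner sum is at most one. It is also at most
\begin{align*}
\frac d{d_v}\cdot\frac1n\sum_{u\ne v}w(\xi_v,\xi_u)\,\one\big(w(\xi_v,\xi_u)>M_nd_v/d\big).
\end{align*}
For $v\sim\mu$ this is $o_P(1)$, because $d/d_v=O_P(1)$ and $w$ is integrable. By contiguity the same holds for $v\sim\pi$. Thus $\|\hat\pi Q-\pi Q\|_1=o_P(1)$. Finally, the law proportional to $(d_v)$ is invariant for $Q$, and it is within $o_P(1)$ of $\pi$ in $\ell^1$ by \eqref{eq:deg}. So $\|\pi Q-\pi\|_1=o_P(1)$.
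\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}
\textit{(i) implies (ii).} Let $f:[n]\to[0,1]$ be $\mathcal H_1$-measurable. Put $r(v)=\bar D/D_v$, which is defined along the walk w.h.p., and $\tilde r(v)=(\EE\fD_1/\fD_v)\wedge M$. By \eqref{eq:deg},
\begin{align*}
\sum_v|\mu_v-\pi_v\tilde r(v)|\le\PP(\fD_1<\EE\fD_1/M)+o_P(1).
\end{align*}
The left side bounds $|\pi(\tilde rf)-\mu(f)|$. For the stationary walk, it also bounds the conditional expectation of $\hat\pi(|r-\tilde r|)$ given the graph and the data. Apply Lemma \ref{lem:adaptive} to $\tilde rf/M$ and let $M\to\infty$. This gives $\hat\pi(rf)=\mu(f)+o_P(1)$. Taking $f=1$ as well,
\begin{align*}
\hat\pi(rf)/\hat\pi(r)=\mu(f)+o_P(1).
\end{align*}
Let $p=1-\alpha$ and $0<\epsilon<\min(p,\alpha)$. Apply this to
\begin{align*}
f_1(v)=\one(F(S_v)<p-\epsilon),\qquad f_2(v)=\one(F(S_v-)\le p+\epsilon).
\end{align*}
Both indicate lower sets of scores, with $\mu(f_1)\le p-\epsilon$ and $\mu(f_2)\ge p+\epsilon$. W.h.p.\ the first set receives less than a fraction $p$ of the calibration weight and the second receives more. By \eqref{eq:set}, $F(\hat q)\ge p-\epsilon$ and $F(\hat q-)\le p+\epsilon$. This proves (ii). The claims about $\PP(Y_J\in\widehat C(J))$ follow by taking expectations.

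\textit{(ii) implies (i).} Take the score $s(y,v)=y$, with $Y_v$ marginally uniform on $[0,1]$. By the Glivenko--Cantelli theorem, (ii) forces $\hat q\to p$ in probability.

First let $Y_v$ be independent of $\xi_v$. Given that the calibration segment visits at most $k$ distinct nodes, $\hat q$ is one of at most $k$ uniform variables. So $|\hat q-p|>1/(4k)$ with conditional probability at least $1/2$. This contradicts (ii) if $m$ is bounded along a subsequence. It also does so, with $k=1$, if $n\rho_n$ is bounded along a subsequence. Indeed, by Jensen's inequality the starting node is isolated with probability at least $(1-\rho_n)^{n-1}$.

Finally, suppose $w=0$ a.e.\ on $E\times E^c$, where $E$ has measure $a\in(0,1)$. Choose $I\subset[0,1]$ of measure $a$ at positive distance from $p$. Let $Y_v$ be uniform on $I$ if $\xi_v\in E$, and uniform on $[0,1]\setminus I$ otherwise. With probability $a$, the walk starts and remains among the nodes with $\xi_v\in E$. Then $\hat q\in I$, which again contradicts (ii). \qed

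\begin{thebibliography}{99}
\bibitem{an} K.~B. Athreya and P.~Ney. A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} 245, 1978.
\bibitem{bp} R.~F. Barber and A.~Pananjady. Predictive inference for time series: why is split conformal effective despite temporal dependence? arXiv:2510.02471, 2025.
\bibitem{bollobas} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9, 1988.
\bibitem{bbcr} B.~Bollob\'as, C.~Borgs, J.~Chayes and O.~Riordan. Percolation on dense graph sequences. \emph{Ann. Probab.} 38, 2010.
\bibitem{krivelevich} M.~Krivelevich. Finding and using expanders in locally sparse graphs. \emph{SIAM J. Discrete Math.} 32, 2018.
\bibitem{lr} J.~Lei and A.~Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43, 2015.
\bibitem{leon} C.~A. Le\'on and F.~Perron. Optimal Hoeffding bounds for discrete reversible Markov chains. \emph{Ann. Appl. Probab.} 14, 2004.
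\bibitem{lp} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem{lunde} R.~Lunde. On the validity of conformal prediction for network data under non-uniform sampling. arXiv:2306.07252, 2023.
\bibitem{llz} R.~Lunde, E.~Levina and J.~Zhu. Conformal prediction for network-assisted regression. arXiv:2302.10095, 2023.
\bibitem{dyadic} R.~Lunde, M.~Yang, E.~Levina and J.~Zhu. Conformal prediction for dyadic regression under complex missingness. arXiv:2606.11136, 2026.
\bibitem{mohar} B.~Mohar. Isoperimetric numbers of graphs. \emph{J. Combin. Theory Ser. B} 47, 1989.
\bibitem{nummelin} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.
\bibitem{oliveira} R.~I. Oliveira, P.~Orenstein, T.~Ramos and J.~V. Romano. Split conformal prediction and non-exchangeable data. \emph{J. Mach. Learn. Res.} 25, 2024.
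\bibitem{tibshirani} R.~J. Tibshirani, R.~F. Barber, E.~J. Cand\`es and A.~Ramdas. Conformal prediction under covariate shift. \emph{Advances in Neural Information Processing Systems} 32, 2019.
\bibitem{volz} E.~Volz and D.~D. Heckathorn. Probability based estimation theory for respondent driven sampling. \emph{J. Official Statist.} 24, 2008.
\bibitem{vovk} V.~Vovk, A.~Gammerman and G.~Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.
\bibitem{zhai} P.~S. Zhai, M.~Cheng and W.~B. Wu. Conformal coverage of time series: validity and inference. arXiv:2609.33868, 2026.
\bibitem{zheng} F.~Zheng and A.~Proutiere. Conformal predictions under Markovian data. \emph{International Conference on Machine Learning}, 2024. arXiv:2407.15277.
\end{thebibliography}

\end{document}
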